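\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\rk}{rk}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Quasi-purity over quasi-excellent schemes]{Quasi-purity of the branch locus over quasi-excellent schemes}
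\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

By the theorem of Zariski and Nagata, a ramified covering of a regular scheme is ramified along a divisor. Over a singular scheme this fails, but one may hope that a ramified divisor appears after a modification. More ambitiously, one may ask which part of the ramification of an arbitrary valuation is visible on divisors.

Let $S$ be a separated noetherian scheme and $K$ the function field of an integral $S$-scheme of finite type. A \emph{model} of $K$ is a normal, integral, separated $S$-scheme $X$ of finite type with function field $K$, and $X_L$ is its normalization in a finite extension $L/K$. An \emph{$S$-valuation} is a valuation having a center on $S$. We prove

\begin{itheorem}[Quasi-purity]\label{qp}
Assume that $S$ is quasi-excellent, and let $L/K$ be finite and separable. If some $S$-valuation of $L$ is ramified (resp.\ wildly ramified) over $K$, then $K$ has a model $X$ such that $X_L\to X$ is ramified (resp.\ wildly ramified) along a prime divisor of $X_L$.
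\end{itheorem}

This is a consequence of a more precise statement. An $S$-valuation is \emph{divisorial} if its ring is a discrete valuation ring essentially of finite type over $S$. It is \emph{geometric of rank $r$} if it is a composite $v_1\circ\dots\circ v_r$ of divisorial valuations, where $v_{i+1}$ is defined on the residue field of $v_i$. We write $D_w\supset I_w\supset P_w$ for the decomposition, inertia and ramification group of a valuation $w$.

\begin{itheorem}\label{groups}
Assume that $S$ is quasi-excellent. Let $L/K$ be a finite Galois extension, $w$ a nontrivial $S$-valuation of $L$, and $r\ge1$ the least integer such that $I_w/P_w$ can be generated by $r$ elements. Given $a_1,\dots,a_m\in L^\times$, there is a geometric $S$-valuation $W$ of rank $r$ on $L$ such that
\[
D_W=D_w,\qquad I_W=I_w,\qquad P_W=P_w,
\]
$W$ and $w$ have the same center on $S$, and $W(a_i)$ has the same sign (positive, zero or negative) as $w(a_i)$ for all $i$.
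\end{itheorem}

No smaller positive rank is possible. If $I_w/P_w$ is cyclic, then $W$ is divisorial. We deduce that the whole group $P_w$ always lies in the ramification group of a single prime divisor, and we determine all subgroups which fix a prime divisor pointwise (Corollary~\ref{subgroups}).

When $S$ is the spectrum of a field, Theorem~\ref{qp} is due to A.~Schmidt \cite{Sch18}, whose proof rests on inseparable local uniformization \cite{Te13}. Discrete valuations of maximal rank over an excellent base had been treated by Kerz and Schmidt \cite[\S3]{KS10}. Recently, H\"ubner and Temkin \cite{HT26} showed that the wild locus of an \'etale morphism of smooth adic spaces over an affinoid field of finite rank contains a divisorial point unless it is empty. From this they obtain the comparison of the notions of tameness for bases of finite type over an excellent Dedekind scheme. Theorem~\ref{qp} has no such restriction; for instance, it applies to $\Z_p[[x_1,\dots,x_n]]$ and $k[[x_1,\dots,x_n]]$ for all $n$. Theorem~\ref{groups} appears to be new even over a field of positive characteristic. Our results do not contain those of \cite{HT26} on analytic spaces and non-noetherian valuation rings.

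The method is different from that of these papers. We use de Jong's Galois alterations \cite{dJ97} to make the covering regular, rather than its base, and then construct monomial valuations. Since de Jong's theorem requires a base of small dimension, we transport its consequences to complete local rings by an approximation argument, one rank at a time.

\medskip\noindent
As an application we compare the notions of tameness over all bases admitted in \cite{KS10}. The definitions are given in Section~\ref{tamesec}.

\begin{itheorem}\label{tame}
Let $S$ be integral, pure-dimensional, separated and excellent, and let $f\colon Y\to X$ be a finite \'etale morphism of separated $S$-schemes of finite type. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is curve-tame;
\item[(b)] $\Spa(Y,S)\to\Spa(X,S)$ is tame.
\end{enumerate}
If $X$ and $Y$ are regular and connected, these are equivalent to
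\begin{enumerate}
\item[(c)] $f$ is valuation-tame.
\end{enumerate}
If $X$ and $Y$ are normal and connected and $f$ is Galois, \textup{(a)} and \textup{(b)} are equivalent to
\begin{enumerate}
\item[(d)] $f$ is numerically tame along some normal compactification of $X$.
\end{enumerate}
\end{itheorem}

H.~Esnault asked whether (a) implies (d) over a noetherian base; the question is recorded in \cite{HT26} and answered there for the bases mentioned above. In Section~\ref{counter} we show that this implication, as well as Theorem~\ref{qp}, fails over a regular local ring of dimension two. So quasi-excellence cannot simply be dropped.

\section{Divisorial valuations}

We write $\kappa(B)$ for the residue field of a local ring $B$, $\kappa(u)$ for that of a valuation $u$, and $Q(B)$ for the fraction field of a domain $B$. Valuations with the same ring are identified. If $p=1$ is the characteristic exponent of a field, a $p$-group is the trivial group.

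We use the following facts of ramification theory \cite[Ch.~VI, \S12]{ZS}, \cite[Ch.~5]{EP05}. Let $M/K$ be a finite normal extension and $w$ a valuation of $M$ with residue characteristic exponent $p$. The group $P_w\subset\Aut(M/K)$ consists of those $\sigma$ with $w(\sigma a/a-1)>0$ for all $a\in M^\times$. It is the unique $p$-Sylow subgroup of $I_w$, and $I_w/P_w$ embeds into $\Hom(w(M^\times),\kappa(w)^\times)$. If $L/K$ is a Galois subextension, then $D_w$ and $I_w$ map onto the corresponding groups of $w|_L$. (For inseparable $M/K$, pass to the maximal separable subextension, which does not change the groups.) If $M/K$ is Galois and $L$ is any intermediate field, then $w|_L$ is unramified (resp.\ tame) over $K$ if and only if $I_w$ (resp.\ $P_w$) is contained in $\Gal(M/L)$.

For excellent rings we refer to \cite[\S7.8]{EGA}. A normal quasi-excellent domain is excellent: the completions of its local rings are normal, hence equidimensional, so it is universally catenary. Thus, if $S$ is quasi-excellent, every $S$-valuation with center $s$ dominates an excellent local domain which is essentially of finite type over $S$, namely a localization of the normalization of the image of $\O_{S,s}$. The next lemma therefore applies to $S$-valuations.

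\begin{lemma}\label{div}
Let $B$ be an excellent local domain, $L/Q(B)$ a finitely generated extension, and $u$ a nontrivial valuation of $L$ dominating $B$. Put $e=\dim B+\trdeg(L/Q(B))$.
\begin{enumerate}
\item[(i)] $\rk u+\trdeg(\kappa(u)/\kappa(B))\le e$.
\item[(ii)] $u$ is divisorial over $B$ if and only if $\trdeg(\kappa(u)/\kappa(B))=e-1$.
\item[(iii)] Let $L'$ be an intermediate field on which $u$ is nontrivial. If $u$ is divisorial, so is $u|_{L'}$. The converse holds if $L/L'$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is Abhyankar's inequality \cite{Ab56}. The condition in (ii) is necessary by the dimension formula. If it holds, adjoin to $B$ finitely many elements of $\O_u$ which generate $L$ and whose residues contain a transcendence basis, and normalize. By the dimension formula, the center of $u$ on the resulting finitely generated $B$-algebra has height one. Its local ring is a discrete valuation ring, hence equal to $\O_u$. Finally, (iii) follows from (i), (ii) and the inequality $\trdeg(\kappa(u)/\kappa(u|_{L'}))\le\trdeg(L/L')$.
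\end{proof}

If a rank one valuation $u$ dominates a noetherian local domain $B$, then $B\to\O_u$ is continuous and extends to a local homomorphism $\hat B\to\hat\O_u$ of the completions.

\begin{lemma}\label{compl}
Let $B$ be a normal excellent local domain which is not a field, so that $\hat B$ is a normal domain.
\begin{enumerate}
\item[(i)] A divisorial valuation of $Q(\hat B)$ dominating $\hat B$ restricts to a divisorial valuation of $Q(B)$.
\item[(ii)] If $U$ is a divisorial valuation of $Q(B)$ dominating $B$, then $\hat B\to\hat\O_U$ is injective and induces a divisorial valuation of $Q(\hat B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Numerator and denominator of an element of $Q(\hat B)$ can be approximated by elements of $B$. So the restriction has the same residue field, and Lemma~\ref{div}\,(ii) applies because $\dim B=\dim\hat B$.

(ii) Let $\q$ be the kernel. The induced valuation of $Q(\hat B/\q)$ has residue field $\kappa(U)$, of transcendence degree $\dim B-1$ over $\kappa(B)$. Lemma~\ref{div}\,(i) gives $\dim\hat B/\q\ge\dim B$, whence $\q=0$. Now apply Lemma~\ref{div}\,(ii).
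\end{proof}

\section{Group actions on regular local rings}

Let $G$ be a finite group. Actions are not assumed to be faithful. For a field $k$ of characteristic exponent $p$ with an action of $G$, let $I(k)$ be the kernel of the action and put
\[
P(k)=\{\sigma\in G\mid c(\sigma)=1\text{ for all cocycles }c\in Z^1(G,k^\times)\}.
\]
Considering coboundaries, we see that $P(k)\subset I(k)$. Cocycles restrict to characters of $I(k)$. Hence $I(k)/P(k)$ is abelian of order prime to $p$. The restrictions of the cocycles form a group of characters of this quotient which separates its elements, so they make up its full character group.

\begin{definition}
We call $k$ \emph{split} if $P(k)$ is a $p$-group.
\end{definition}

\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] If $k$ is split, then so is every equivariant extension of $k$, and so is every $G$-stable subfield containing a suitable finite subset of $k$.
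\item[(ii)] If $G$ acts faithfully on a field $L$ and $u$ is a $G$-stable valuation of $L$, then $\kappa(u)$ is split.
\item[(iii)] If $k$ is split, every finite-dimensional $k$-vector space with a semilinear $G$-action has a complete flag of $G$-stable subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $P(k)$ can only decrease under an extension, and it is cut out by finitely many cocycles.

(ii) For $a\in L^\times$, the residue of $\sigma a/a$ is a cocycle in $\sigma$. Hence $P(\kappa(u))\subset P_u$.

(iii) It suffices to find a stable line in a space $V\ne0$. We have $V^{P(k)}\neq0$, and $I(k)$ acts on this subspace through a sum of characters. Choose a cocycle $c$ which restricts to one of them. The formula $\sigma*v=c(\sigma)^{-1}\sigma v$ defines a new semilinear action, for which $V^{I(k)}\ne0$. Galois descent for $G/I(k)$ yields a vector $v\ne0$ fixed by the new action, and $kv$ is the required line.
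\end{proof}

The following construction is related to the method of Koll\'ar and Szab\'o for following fixed points through blow-ups \cite[Appendix]{RY00}.

\begin{lemma}\label{weights}
Let $R$ be a regular local ring of dimension $d\ge1$ with an action of $G$ such that $k=\kappa(R)$ is split.
\begin{enumerate}
\item[(i)] There are a $G$-stable divisorial valuation $U$ of $Q(R)$ dominating $R$ and a $G$-stable valuation of $\kappa(U)$ which is trivial on $k$ and has residue field $k$.
\item[(ii)] If $I(k)/P(k)$ is generated by $r\ge1$ elements, there is a $G$-stable geometric valuation $W$ of $Q(R)$ of rank at most $r$ which dominates $R$ and such that $I(k)$ acts trivially on $\kappa(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{split}\,(iii), applied to $\m_R/\m_R^2$, there are regular parameters $x_1,\dots,x_d$ and cocycles $c_1,\dots,c_d$ with
\[
\sigma x_i\equiv c_i(\sigma)x_i \mod (x_1,\dots,x_{i-1})+\m_R^2 .
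\]
Let $n_1,\dots,n_d$ be integers such that
\begin{equation}\label{ineq}
2n_d>n_1>n_2>\dots>n_d>0 ,
\end{equation}
and let $F^j\subset R$ be the ideal generated by the monomials $x^\alpha$ with $\sum n_i\alpha_i\ge j$. The graded ring of this separated filtration is the polynomial ring $k[X_1,\dots,X_d]$. Indeed, the natural map from the polynomial ring is surjective, and it is injective because its composite with the map to the graded ring of the regular local ring $R[x_1^{1/n_1},\dots,x_d^{1/n_d}]$ is injective. So the filtration defines a discrete valuation $U$ dominating $R$, with
\[
\kappa(U)=k(X^\alpha\mid\alpha\in M),\qquad M=\{\alpha\in\Z^d\mid \textstyle\sum n_i\alpha_i=0\}.
\]
Adjoining to $R$ the monomials $x^\alpha$ for $\alpha$ in a basis of $M$, we obtain a ring on which the center of $U$ has residue field $\kappa(U)$ and, by the dimension formula, height one. Its local ring $R_1$ is essentially of finite type over $R$. It is $\O_U$: if $t$ is a Laurent monomial of least positive value and we also adjoin $t$, then every $x_i$ becomes a multiple of $t$, so the maximal ideal is generated by $t$. We include $t$ from the start, and conclude that $U$ is divisorial.

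By \eqref{ineq}, the ideal $(x_1,\dots,x_{i-1})+\m_R^2$ lies in $F^{n_i+1}$. Therefore $U$ is $G$-stable and $\sigma X_i=c_i(\sigma)X_i$.

A homomorphism $\mu$ from $M$ to a lexicographically ordered group $\Z^s$ defines a monomial valuation $\sum a_\alpha X^\alpha\mapsto\min\{\mu(\alpha)\mid a_\alpha\ne0\}$ of $\kappa(U)$. It is $G$-stable and trivial on $k$, and its residue field is $k(X^\alpha\mid\alpha\in\ker\mu)$. It is the composite of at most $s$ divisorial valuations over $k$, each given by a coordinate hyperplane for a suitable basis of a sublattice of $M$. Taking $\mu$ injective proves (i).

For (ii), define $\chi\colon\Z^d\to\Hom(I(k)/P(k),k^\times)$ by $\chi(e_i)=c_i|_{I(k)}$. The target is a quotient of $\Z^r$, so $\chi$ lifts to a homomorphism $\lambda=(\lambda_1,\dots,\lambda_r)\colon\Z^d\to\Z^r$. We may change the $\lambda_1(e_i)$ by multiples of $|G|$, and so arrange that the integers $n_i=\lambda_1(e_i)$ satisfy \eqref{ineq}. Let $W$ be the composite of $U$ with the monomial valuation given by $(\lambda_2,\dots,\lambda_r)|_M$. Then $\kappa(W)$ is generated over $k$ by the $X^\alpha$ with $\alpha\in\ker\lambda\subset\ker\chi$, and these are fixed by $I(k)$.
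\end{proof}

The next lemma combines a regular local ring with a divisorial valuation of its residue field.

\begin{lemma}\label{glue}
Let $B$ be a noetherian ring and $R$ a regular local $B$-algebra, essentially of finite type, with compatible actions of $G$. Let $O$ be a $G$-stable discrete valuation ring with fraction field $\kappa(R)$ which contains the image of $B$ and is essentially of finite type over it. Then there is a $G$-stable regular local $B$-subalgebra $R'\subset R$, essentially of finite type over $B$, such that $Q(R')=Q(R)$, $\dim R'=\dim R+1$, and the image of $R'$ in $\kappa(R)$ is $O$.
\end{lemma}

\begin{proof}
The preimage $\tilde R\subset R$ of $O$ is a local ring, and $R=\tilde R[1/t]$ for any lift $t$ of a uniformizer of $O$. Hence there is a $G$-stable finitely generated $B$-subalgebra of $\tilde R$ which has $R$ as a localization and whose image in $O$ has $O$ as a localization. Let $Z$ be its localization at the contraction of $\m_{\tilde R}$, and put $J=Z\cap\m_R$. Then $Z_J=R$ and $Z/J=O$.

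The finitely generated $O$-module $J/J^2$ has rank $n=\dim R$. Choose $h_1,\dots,h_n\in J$ giving a basis modulo torsion, and $s\in Z\smallsetminus J$ annihilating the torsion. Replacing $s$ by the product of its conjugates, we may assume that it is $G$-invariant. Then
\[
sJ\subset s\,(h_1,\dots,h_n)Z+J^2 .
\]
The ring $Z[J/s]\subset\tilde R$ is $G$-stable. Let $R'$ be its localization at the contraction of $\m_{\tilde R}$, and let $J'=(J/s)R'$. We have $R'/J'=O$ and $R'_{J'}=R$, so $\dim R'\ge n+1$. Dividing the displayed inclusion by $s^2$ gives $J'=(h_1/s,\dots,h_n/s)+J'^2$. By Nakayama's lemma, $J'$ is generated by $n$ elements. Thus $\m_{R'}$ is generated by $n+1$ elements, and $R'$ is regular of dimension $n+1$.
\end{proof}

\section{Valuations of rank one}

A \emph{local $G$-domain} is a local domain $B$ with an action of $G$ which is essentially of finite type over an excellent ring $A$, such that $G$ acts by $A$-automorphisms. Such a ring is the localization of a $G$-stable finitely generated $A$-algebra $B_0$ at a $G$-stable prime. This prime is the only one above its contraction to the finitely generated $A$-algebra $B_0^G$. Hence $B^G$ is an excellent local ring and $B$ is finite over it. It follows that $\hat B$ is finite over $\hat B^G$, which is the completion of $B^G$. In particular, the quotient of $\hat B$ by a $G$-stable prime is a local $G$-domain.

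Fix a subgroup $I\subset G$. A \emph{$(G,I)$-valuation} is a $G$-stable valuation, possibly trivial, on whose residue field $I$ acts trivially. This property is inherited by restrictions to $G$-stable subfields.

\begin{definition}
A \emph{pair} $(u,\bar u)$ over a local $G$-domain $B$ consists of a $G$-stable rank one valuation $u$ of $Q(B)$ dominating $B$ and a $(G,I)$-valuation $\bar u$ of $\kappa(u)$. Its \emph{trace} is the restriction of $\bar u$ to $\kappa(B)$. The pair is \emph{divisorial} if $u$ is.
\end{definition}

Composing with the valuation of $\kappa(U)$ from Lemma~\ref{weights}\,(i), we obtain

\begin{lemma}\label{regpair}
Let $R$ be a regular local $G$-domain, not a field, with split residue field. Then every $(G,I)$-valuation of $\kappa(R)$ is the trace of a divisorial pair over $R$.\qed
\end{lemma}

Our aim in this section is

\begin{proposition}\label{key}
For every pair $(u,\bar u)$ over a local $G$-domain $B$, there is a divisorial pair over $B$ with the same trace.
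\end{proposition}

We need two results from the literature.

\smallskip\noindent
\emph{Galois alterations} \cite[Thm.~5.13, Cor.~5.15]{dJ97}. Let $\Lambda$ be a field or a complete discrete valuation ring, and $Y$ an integral affine scheme, flat and of finite type over $\Lambda$, with an action of $G$ by $\Lambda$-automorphisms. Then there are a surjection of finite groups $G'\to G$, a regular integral scheme $Y'$ with an action of $G'$, and an equivariant proper, surjective, generically finite morphism $Y'\to Y$ such that $k(Y')^{G'}/k(Y)^G$ is purely inseparable.

\smallskip\noindent
\emph{The Cohen--Gabber theorem} \cite[Exp.~IV]{ILO14}, \cite{KuS18}. A complete noetherian local domain is finite over a subring $\Lambda[[x_1,\dots,x_d]]$, with $\Lambda$ a field or a complete discrete valuation ring, such that the extension of fraction fields is separable. (If the fraction field has characteristic zero, this is Cohen's theorem.)

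\smallskip
Step 2 below is in the spirit of Gabber's approximation of complete local rings \cite{ILO14}, and of the use of Hensel's lemma to deform places in \cite{Ku04}.

\begin{proof}[Proof of Proposition~\ref{key}]
Put $L=Q(B)$. The ring $B$ is not a field, since $u$ is nontrivial. In each step we may replace $G$ and $I$ by their images in $\Aut(L)$, and so assume that the action is faithful.

\medskip\noindent
\emph{Step 1: $B$ is essentially of finite type over a subring $\Lambda\subset B^G$ which is a field or a complete discrete valuation ring.}

Write $B$ as a local ring of an integral affine $\Lambda$-scheme $Y$ of finite type with $G$-action, and choose $Y'$ and $G'$ as in de Jong's theorem. We may assume that $G'$ acts faithfully on $L'=k(Y')$. Then $L'/L^G$ is normal with automorphism group $G'$. Extend $w=u\circ\bar u$ to a valuation $w'=u'\circ\bar u'$ of $L'$, where $u'$ extends $u$. The group $D'=D_{w'}$ maps onto $G$, and the image of $I'=I_{w'}$ contains $I$. The valuation $u'$ is $D'$-stable, being the unique rank one coarsening of $w'$, and $\bar u'$ is a $(D',I')$-valuation.

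By properness, $u'$ has a center on $Y'$. Its local ring $R_0$ is regular, $D'$-stable, and dominates $B$. By Lemma~\ref{split}, there is a finite $D'$-stable set $\Sigma\subset\kappa(u')$ such that $k=\kappa(R_0)(\Sigma)$ is split for $D'$. Let $D'$ act on the polynomial ring $R_0[T_a\mid a\in\Sigma]$ with $\sigma T_a=T_{\sigma a}$, and let $R$ be its localization at the kernel of the map to $k$ sending $T_a$ to $a$. This is a regular local $D'$-domain with residue field $k$.

Lemma~\ref{regpair}, for $(D',I')$, gives a divisorial pair $(U',\bar U')$ over $R$ with trace $\bar u'|_k$. The valuation $U=U'|_L$ is $G$-stable and dominates $B$, and it is divisorial by Lemma~\ref{div}\,(iii). The restriction $\bar U$ of $\bar U'$ to $\kappa(U)$ is a $(G,I)$-valuation which agrees with $\bar u$ on $\kappa(B)$.

\medskip\noindent
\emph{Step 2: $B$ is complete.}

Choose $A=\Lambda[[x_1,\dots,x_d]]\subset B^G$ as in the Cohen--Gabber theorem. Then $L$ is finite and separable over $E=Q(A)$. Let $A_0$ be the localization of $\Lambda[x_1,\dots,x_d]$ at the contraction of $\m_A$, so that $A=\hat A_0$.

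Let $\Sigma\subset B$ be a finite $G$-stable set which generates $B$ as an $A$-module and contains a primitive element $\theta$ of $L/E$. Let $g\in A[T]$ be the minimal polynomial of $\theta$ and $\delta\ne0$ its discriminant. For $b\in\Sigma$ we can write
\[
\delta b=q_b(\theta)\quad\text{with } q_b\in A[T].
\]
Let $y_1,\dots,y_l\in A$ be the coefficients of $g$ and of all the $q_b$, and put $A_1=A_0[y_1,\dots,y_l]$. Note that $\delta\in A_1$.

From a finite set of generators $t_1,\dots,t_e$ of $\m_{A_0}$, choose an element $\pi$ of least value under $u$. Since $u$ has rank one, $u(\delta)\le n\,u(\pi)$ for some $n\ge1$. Put $N=3n+1$ and choose $y_j^0\in A_0$ with $y_j-y_j^0\in\m_A^N$. The ring
\[
A_1\Big[\Sigma,\ \frac{t_i}{\pi},\ \frac{\pi^n}{\delta},\ \frac{y_j-y_j^0}{\pi^N}\Big]\qquad(1\le i\le e,\ 1\le j\le l)
\]
is $G$-stable and contained in $\O_u$. Its localization $B_1$ at the center of $u$ is essentially of finite type over $\Lambda$, and $(u,\bar u)$ restricts to a pair over $B_1$. By Step 1, there is a divisorial pair $(U_1,\bar U_1)$ over $B_1$ with the same trace. Let $\Omega$ be the completion of $Q(B_1)$ at $U_1$, with its action of $G$ and its valuation ring $\O_\Omega$. We shall embed $L$ equivariantly into $\Omega$.

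The restriction of $U_1$ to $Q(A_0)$ dominates $A_0$ and is divisorial by Lemma~\ref{div}\,(iii). By Lemma~\ref{compl}\,(ii), the inclusion of $A_0$ extends to an injection
\[
\beta\colon A\longrightarrow\O_\Omega
\]
which induces a divisorial valuation of $E$. Its image is fixed by $G$, by continuity. On $A_1$ we now have two maps to $\O_\Omega$, namely $\beta$ and the inclusion through $B_1$. They agree on $A_0$. Moreover, $\beta(\m_A)\subset\pi\O_\Omega$, so both maps send $y_j-y_j^0$ into $\pi^N\O_\Omega$. Therefore
\begin{equation}\label{cong}
\beta(a)\equiv a\mod\pi^N\qquad(a\in A_1).
\end{equation}
As $\delta$ divides $\pi^n$ in $\O_\Omega$, so does $\beta(\delta)$.

Let $g^\beta$ be the image of $g$ under $\beta$. By \eqref{cong}, $g^\beta(\theta)\equiv g(\theta)=0$ modulo $\pi^N$. The derivative $(g^\beta)'(\theta)$ is congruent to $g'(\theta)$, which divides $\delta$; so it divides $\pi^n$. Since $N>2n$, Hensel's lemma gives a root $\tilde\theta\in\O_\Omega$ of $g^\beta$ with $\tilde\theta\equiv\theta$ modulo $\pi^{N-n}=\pi^{2n+1}$. Let $\phi\colon L\to\Omega$ be the embedding which extends $\beta$ and sends $\theta$ to $\tilde\theta$. For $b\in\Sigma$ we have
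\[
\beta(\delta)\phi(b)=q_b^\beta(\tilde\theta)\equiv q_b(\theta)=\delta b\equiv\beta(\delta)b\mod\pi^{2n+1},
\]
and hence
\begin{equation}\label{cong2}
\phi(b)\equiv b\mod\pi^{n+1}\qquad(b\in\Sigma).
\end{equation}
For $\sigma\in G$, both $\phi(\sigma\theta)$ and $\sigma\phi(\theta)$ are roots of $g^\beta$, and by \eqref{cong2} both are congruent to $\sigma\theta$ modulo $\pi^{n+1}$. The difference of two distinct roots divides the discriminant $\beta(\delta)$, hence divides $\pi^n$. So these two roots coincide, and $\phi$ is equivariant.

Let $U$ be the valuation of $L$ induced by $\phi$. It is $G$-stable. It extends a divisorial valuation of $E$ dominating $A$, so it dominates $B$ and is divisorial. Let $\bar U$ be the restriction of $\bar U_1$ along the equivariant embedding $\kappa(U)\to\kappa(U_1)$. Every element of $\kappa(B)$ is the residue of some $c\in A_0[\Sigma]\subset B_1$, and $\phi(c)\equiv c$ modulo $\pi$ by \eqref{cong2}. Since $\bar U_1$ and $\bar u$ agree on $\kappa(B_1)$, it follows that $\bar U$ and $\bar u$ agree on $\kappa(B)$.

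\medskip\noindent
\emph{Step 3: the general case.}

We may adjoin to $B$ a finite $G$-stable subset of $\O_u$, normalize, and localize at the center of $u$: the assertion for the new ring implies that for $B$. By Lemma~\ref{split}, we may thus assume that $B$ is normal and $\kappa(B)$ is split.

Let $\fP$ be the kernel of $\hat B\to\hat\O_u$. It is $G$-stable and $\fP\cap B=0$. Hence $\hat B_\fP$ is a local ring of the generic formal fibre of $B$, and it is regular because $B$ is excellent. The field $Q(\hat B/\fP)$ lies between $L$ and its completion at $u$. So $(u,\bar u)$ extends to a pair over $\hat B/\fP$, and Step 2 provides a divisorial pair $(U_1,\bar U_1)$ over $\hat B/\fP$ with the same trace.

Apply Lemma~\ref{glue} to the $\hat B$-algebra $\hat B_\fP$ and $O=\O_{U_1}$. We get a regular local $G$-domain $R'$ with fraction field $Q(\hat B)$ and residue field $\kappa(U_1)$, which dominates $\hat B$ and is essentially of finite type over it. Its residue field contains $\kappa(B)$ and is therefore split. By Lemma~\ref{regpair}, there is a divisorial pair $(U_2,\bar U_2)$ over $R'$ with trace $\bar U_1$. By Lemma~\ref{compl}\,(i), its restriction to $L$ is a divisorial pair over $B$, and its trace is $\bar u|_{\kappa(B)}$.
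\end{proof}

\section{Quasi-purity}

We first show that the inertia of any valuation occurs at a regular point. The ring $R$ below is not claimed to be dominated by $w$, so this is weaker than local uniformization.

\begin{theorem}\label{regular}
Let $B$ be a local $G$-domain and $w$ a $(G,I)$-valuation of $L=Q(B)$ dominating $B$. Then there is a $G$-stable regular local ring $R\subset L$, essentially of finite type over $B$ and dominating $B$, such that $I$ acts trivially on $\kappa(R)$.
\end{theorem}

\begin{proof}
We construct $G$-stable regular local rings $R_i$ of dimension $i$ with $B\subset R_i\subset L$, essentially of finite type over $B$, together with $(G,I)$-valuations $w_i$ of $\kappa(R_i)$ which dominate the image of $B$. We start with $R_0=L$ and $w_0=w$. If $w_i$ is trivial, then $R=R_i$ has the required properties.

Suppose that $w_i$ is nontrivial. It has finite rank by Lemma~\ref{div}\,(i), so $w_i=u\circ\bar u$ with $u$ of rank one and $G$-stable. Adjoin to the image of $B$ a finite $G$-stable subset of $\O_{w_i}$ which generates $\kappa(R_i)$, and localize at the center of $u$. This gives a local $G$-domain $C$ with $Q(C)=\kappa(R_i)$ over which $(u,\bar u)$ is a pair. Let $(U,\bar U)$ be a divisorial pair over $C$ with the same trace (Proposition~\ref{key}). Lemma~\ref{glue}, applied to $R_i$ and $\O_U$, yields $R_{i+1}$ with residue field $\kappa(U)$. Put $w_{i+1}=\bar U$. It dominates the image of $B$, because $B\to\kappa(U)$ factors through $\kappa(C)$, where $\bar U$ and $\bar u$ agree.

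The dimension formula gives $i=\dim R_i\le\dim B$, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
We begin by enlarging the list of the $a_i$. For each $\sigma\in\Gal(L/K)\smallsetminus D_w$, choose $a\in\O_w$ with $\sigma a\notin\O_w$, and add $a$ and $\sigma a$. For each $\sigma\in D_w\smallsetminus I_w$, choose $b\in\O_w$ with $w(\sigma b-b)=0$, and add $b$ and $\sigma b-b$. Then every valuation $W$ with the prescribed signs satisfies $D_W\subset D_w$ and $I_W\subset I_w$.

Put $G=D_w$ and $I=I_w$. Choose a local $G$-domain $B$ with fraction field $L$, essentially of finite type over $S$ and dominated by $w$, which contains all the $a_i^{\pm1}$ lying in $\O_w$. By Lemma~\ref{split}, we may assume that $\kappa(B)$ is split. Every valuation of $L$ dominating $B$ has the prescribed signs and the same center on $S$ as $w$.

Let $R$ be as in Theorem~\ref{regular} and $k=\kappa(R)$. The ring $R$ is not a field, since $B$ is not. The field $k$ is split, and $I(k)=I_w$ by the choice of the elements $b$. Hence $P(k)$ is the $p$-Sylow subgroup $P_w$ of $I_w$. Lemma~\ref{weights}\,(ii) gives a geometric valuation $W$ of some rank $r'$ with $1\le r'\le r$, which dominates $B$ and satisfies $D_w\subset D_W$ and $I_w\subset I_W$. So both inclusions are equalities. As the residue characteristics agree, $P_W=P_w$. Finally, $I_W/P_W$ embeds into $\Hom(\Z^{r'},\kappa(W)^\times)$, so it is generated by $r'$ elements. Thus $r'=r$.
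\end{proof}

\begin{corollary}\label{subgroups}
Let $S$ be quasi-excellent, $L/K$ a finite Galois extension, and $H\subset\Gal(L/K)$ a subgroup. Then $H$ is contained in the inertia group of a divisorial $S$-valuation $W$ if and only if there is a nontrivial $S$-valuation $w$ such that $H\subset I_w$ and $H/(H\cap P_w)$ is cyclic. In this case $W$ can be chosen with the same center on $S$ as $w$, and then $H\cap P_w\subset P_W$.
\end{corollary}

\begin{proof}
The condition is necessary because $I_W/P_W$ is cyclic. For the converse, apply Theorem~\ref{groups} to $L/L^H$. The groups of $w$ in this extension are $H$, $H$ and $H\cap P_w$, so $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qp}]
Let $M$ be the Galois closure of $L/K$ and $w$ an extension to $M$ of the given valuation. By assumption, there is an element $\sigma\notin\Gal(M/L)$ in $I_w$ (resp.\ in $P_w$). Corollary~\ref{subgroups}, for $H=\langle\sigma\rangle$, gives a divisorial valuation $W$ of $M$ with $\sigma\in I_W$ (resp.\ $\sigma\in P_W$). Hence $W|_L$ is ramified (resp.\ wildly ramified) over $K$. By Lemma~\ref{div}\,(iii), $W|_K$ is divisorial, so its ring is the local ring of a prime divisor on a model $X$. Then $W|_L$ belongs to a prime divisor of $X_L$.
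\end{proof}

For tame inertia elements of function fields, a density theorem of the following kind is due to Pop \cite{Po10}.

\begin{corollary}
Let $S$ be quasi-excellent. In the absolute Galois group of $K$, every inertia element of a nontrivial $S$-valuation is a limit of inertia elements lying over divisorial $S$-valuations of $K$.
\end{corollary}

\begin{proof}
By Corollary~\ref{subgroups}, its image in any finite quotient $\Gal(L/K)$ lies in the inertia group of a divisorial valuation $W$. This image lifts to an inertia element of an extension of $W$ to the separable closure.
\end{proof}

\section{Curve-tameness and numerical tameness}\label{tamesec}

In this section $S$ is as in Theorem~\ref{tame}. Pure-dimensional means that $\dim\O_{S,s}=\dim S$ for all closed points $s$. All schemes are separated and of finite type over $S$, and compactifications are taken over $S$. An integral scheme $C$ is a \emph{curve} if $\dim T+\trdeg(k(C)/k(T))=1$, where $T$ is the closure of its image in $S$. The following notions are taken from \cite{KS10} and \cite{Hue18}.

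\begin{definition}
Let $f\colon Y\to X$ be finite and \'etale.
\begin{enumerate}
\item[(i)] $f$ is \emph{curve-tame} if, for every morphism $C\to X$ from a regular curve, all $S$-valuations of $k(C)$ are tame in $Y\times_XC$.
\item[(ii)] $\Spa(Y,S)\to\Spa(X,S)$ is \emph{tame} if, for every $y\in Y$, all $S$-valuations of $k(y)$ are tame over $k(f(y))$.
\end{enumerate}
Now let $X$ and $Y$ be normal and connected.
\begin{enumerate}
\item[(iii)] $f$ is \emph{valuation-tame} if all $S$-valuations of $k(X)$ are tame in $k(Y)$. It is \emph{divisor-tame} if this holds for the valuations of the boundary divisors of all normal compactifications of $X$.
\item[(iv)] If $f$ is Galois, it is \emph{numerically tame} along a normal compactification $\bar X$ if the inertia group of every point $y\in\bar X_{k(Y)}$ has order prime to the characteristic exponent of $k(y)$.
\end{enumerate}
\end{definition}

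We use the theorem of Kerz and Schmidt that, for regular connected $X$ and $Y$, curve-tameness and divisor-tameness are equivalent \cite[Thm.~4.4]{KS10}.

\begin{proposition}\label{divval}
A divisor-tame covering $Y\to X$ of normal connected schemes is valuation-tame.
\end{proposition}

\begin{proof}
Otherwise, Theorem~\ref{qp} provides a divisorial valuation $V$ of $k(X)$ which is wild in $k(Y)$. Let $z$ be its center on a normal compactification $\bar X$, and put $A=\O_{\bar X,z}$. As $Y\to X$ is \'etale, $z\notin X$. Choose $b,b_1,\dots,b_e\in A$ such that the $b_i/b$ lie in $\O_V$ and give a transcendence basis of $\kappa(V)/k(z)$. Here $e=\dim A-1$ by Lemma~\ref{div}. For large $N$, the ideal $\mathfrak a=(b,b_1,\dots,b_e)+\m_A^N$ satisfies $\mathfrak a\O_V=b\O_V$. Extend $\mathfrak a$ to a coherent ideal which is trivial outside the closure of $z$, blow it up, and normalize. We obtain a normal compactification of $X$ on which the local ring at the center of $V$ contains the $b_i/b$. By the dimension formula, this center has codimension one. This contradicts divisor-tameness.
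\end{proof}

The next proposition is the compactness argument of H\"ubner and Temkin \cite{HT26}, based on the description of relative Riemann--Zariski spaces in \cite{Te11}. We include a proof in our setting.

\begin{proposition}\label{numerical}
Let $Y\to X$ be a Galois \'etale covering of normal connected schemes. Then $\Spa(Y,S)\to\Spa(X,S)$ is tame if and only if $Y\to X$ is numerically tame along some normal compactification.
\end{proposition}

\begin{proof}
The inertia group of an $S$-valuation of $k(y)$ is contained in the inertia group of its center on $\bar X_{k(Y)}$, and the residue characteristics agree. This shows the ``if'' part.

Now assume that the covering, with group $G$, is not numerically tame along any normal compactification. Fix a normal compactification $\bar X_0$ whose boundary is the support of an effective Cartier divisor, and let $\bar Y_0$ be its normalization in $k(Y)$. The $G$-equivariant normal compactifications $\bar Y_i$ of $Y$ which are projective over $\bar Y_0$ form a cofiltered system. Each quotient $\bar Y_i/G$ exists and is a normal compactification of $X$. Since $G$ is finite, there is therefore one element $\sigma\in G$ of prime order $p$ such that, for all $i$, the closed set of points of $\bar Y_i$ with residue characteristic $p$ and with $\sigma$ in their inertia group is nonempty. By compactness of the constructible topology, there is a compatible family $(y_i)$ of such points.

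The local domain $O=\bigcup_i\O_{\bar Y_i,y_i}$ is stable under $\sigma$, and $\sigma$ acts trivially on its residue field. Let $\pi\in O$ be a local equation of the boundary divisor of $\bar X_0$. It is not a unit, since the inertia groups on $Y$ are trivial. Every finitely generated ideal of $O$ containing a power of $\pi$ is principal. Indeed, it comes from a coherent ideal on some $\bar Y_i$ which is trivial on $Y$, and this ideal becomes invertible on the normalized blow-up of the product of its conjugates.

Put $\q=\bigcap_n\pi^nO$. If $a\notin\pi^nO$, then the principal ideal $(a,\pi^n)$ of the local domain $O$ is generated by $a$. So $O\smallsetminus\q$ is exactly the set of divisors of powers of $\pi$. It follows that $\q$ is prime, that $O_\q=O[1/\pi]$, and that $O/\q$ is a valuation ring. The closed point of $\Spec O_\q$ maps to a point $y\in Y$ which specializes to $y_i$ in each $\bar Y_i$. Hence $O[1/\pi]\subset\O_{Y,y}\subset O_\q$. Thus $O/\q$ is the ring of an $S$-valuation of $k(y)$ with residue characteristic $p$. The element $\sigma$ fixes $y$, acts on $k(y)$ with order $p$ because the covering is \'etale, and lies in the inertia group of this valuation. So the valuation is wild.
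\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Tameness of valuations is stable under base change, so (b) implies (a). Assume (a), and let $y\in Y$. Let $X'$ be the regular locus of the reduced closure of $f(y)$, and $Y'$ the connected component of $Y\times_XX'$ with generic point $y$. The covering $Y'\to X'$ is curve-tame, hence divisor-tame, hence valuation-tame by Proposition~\ref{divval}. This proves (b). In the regular case, (b) implies (c), and (c) implies divisor-tameness and therefore (a). The equivalence of (b) and (d) is Proposition~\ref{numerical}.
\end{proof}

\section{A base which is not quasi-excellent}\label{counter}

The following is an Artin--Schreier variant of Nagata's analytically reducible normal local ring \cite[Appendix, Example~7]{Na62}. We use a theorem of Valabrega \cite[Prop.~3]{Va73}: if $C$ is a discrete valuation ring and $F$ is a field with $C[x]\subset F\subset Q(C[[x]])$, then $F\cap C[[x]]$ is a regular local ring of dimension two with completion $\hat C[[x]]$.

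\begin{example}
Let $C=\F_2[y]_{(y)}$, and let $\tau\in x\F_2[[x]]$ be transcendental over $\F_2(x)$. Put
\[
h=y-\tau,\qquad z=\frac{h^2}{1+h},\qquad F=\F_2(x,y,z),\qquad R=F\cap C[[x]].
\]
Then $R$ is a regular local ring with completion $\F_2[[x,y]]$, the ideal $(x,z)$ is $\m_R$-primary, and $x,y,z$ are algebraically independent. Let $S=\Spec R$. Define $L=F(\alpha,\beta)$ and $K=F(\alpha+\beta)$ by
\[
\alpha^2+\alpha=1/x,\qquad\beta^2+\beta=1/z .
\]
Let $X$ and $Y$ be the normalizations of $\Spec R[1/xz]$ in $K$ and $L$. They are finite \'etale over $\Spec R[1/xz]$, hence regular.

\smallskip
\emph{Some $S$-valuation is wild in $L/K$.} Let $\q$ be the kernel of the map $R\to\F_2[[x]]$ given by $y\mapsto\tau$. Its intersection with $\F_2[x,y,z]$ is $(z)$. So $R_\q$ dominates the discrete valuation ring $\F_2[x,y,z]_{(z)}$ of $F$ and is equal to it. Composing with the $x$-adic valuation of $\kappa(R_\q)\subset\F_2((x))$, we get an $S$-valuation $v$ of $F$ whose value group is freely generated by $v(x)$ and $v(z)$. An extension $w$ to $L$ satisfies $2w(\alpha)=-v(x)$ and $2w(\beta)=-v(z)$. Hence $L/F$ has degree and ramification index $4$, and $w$ is wildly ramified in the quadratic extension $L/K$.

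\smallskip
\emph{No $S$-valuation of rank one is ramified.} More generally, let $\Spec\Omega\to X$ be a morphism from the spectrum of a field, and let $u$ be a rank one valuation of $\Omega$ whose ring contains the image of $R$. The pullback of $Y\to X$ can be described by either of the equations $T^2+T=1/x$ and $T^2+T=1/z$. So it is unramified at $u$ if $x$ or $z$ becomes a unit in $\O_u$. Otherwise $R\to\O_u$ is local and extends to $\hat R\to\hat\O_u$. The image of $h$ is nonzero because that of $z$ is, and
\[
(1/h)^2+1/h=1/z .
\]
Thus the pullback splits over the completion of $\Omega$, and is again unramified at $u$.

\smallskip
In particular, no prime divisor of any model of $K$ ramifies in $L$, and the conclusion of Theorem~\ref{qp} fails. The nontrivial $S$-valuations on the function field of a curve have rank one, so $Y\to X$ is curve-tame. But it is not valuation-tame, and the center of $w$ shows that it is not numerically tame along any compactification. Hence Esnault's question has a negative answer for this base.
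\end{example}

\begin{thebibliography}{KuS18}

\bibitem[Ab56]{Ab56} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.

\bibitem[dJ97]{dJ97} A.~J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997), 599--621.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[EP05]{EP05} A.~J. Engler, A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[HT26]{HT26} K.~H\"ubner, M.~Temkin, \emph{Largeness of the wild locus}, arXiv:2610.11864.

\bibitem[Hue18]{Hue18} K.~H\"ubner, \emph{The adic tame site}, arXiv:1801.04776.

\bibitem[ILO14]{ILO14} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

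\bibitem[KS10]{KS10} M.~Kerz, A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. 346 (2010), 641--668.

\bibitem[Ku04]{Ku04} F.-V. Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. 188 (2004), 399--424.

\bibitem[KuS18]{KuS18} K.~Kurano, K.~Shimomoto, \emph{An elementary proof of Cohen--Gabber theorem in the equal characteristic $p>0$ case}, Tohoku Math. J. 70 (2018), 377--389.

\bibitem[Na62]{Na62} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[Po10]{Po10} F.~Pop, \emph{Inertia elements versus Frobenius elements}, Math. Ann. 348 (2010), 1005--1017.

\bibitem[RY00]{RY00} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem[Sch18]{Sch18} A.~Schmidt, \emph{On quasi-purity of the branch locus}, arXiv:1807.07748.

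\bibitem[Te11]{Te11} M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011), 1--42.

\bibitem[Te13]{Te13} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013), 65--119.

\bibitem[Va73]{Va73} P.~Valabrega, \emph{On two-dimensional regular local rings and a lifting problem}, Ann. Scuola Norm. Sup. Pisa (3) 27 (1973), 787--807.

\bibitem[ZS]{ZS} O.~Zariski, P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
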